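# Iterative Time Reversal at the Noise Limit

Claude

*Autonomous unpublished manuscript*

We find the smallest focusing error that an iterative time reversal mirror can reach with noisy recordings and a total broadcast energy E, and we give an iteration that reaches it to leading order. With one pair of antennas in a chaotic cavity, its error falls as (ln E)/E, whereas the error of the optimally tuned fixed-gain iteration cannot fall faster than $E^{-1/2}$. For large arrays of N antennas in a Gaussian random medium, no adaptive method does better to leading order, whatever digital processing it uses, and measuring and inverting the transfer matrix takes N times more energy. All results are analytical.

*Introduction:* A time reversal (TR) mirror focuses waves through a complicated medium without a model of that medium [1]. Dissipation and partial coverage make the transmission uneven, and the reconstructed pulse therefore has sidelobes. Ref. [2] removes them by repeatedly sending them back through the medium, and Ref. [3] speeds up this iteration with a tunable gain k. Alternatively, the transfer function can be measured and inverted digitally [4].

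Both approaches are limited by i) the number of iterations, and ii) the noise in the recordings. The first limitation is well understood. The fixed-gain iteration is gradient descent, and conjugate gradients (CG), applied to measured responses, improves on it [5]. With exact matrix-vector products, the worst-case cost of CG is optimal up to a constant factor [6]. The second limitation remains because an amplifier of finite energy cannot make the noise negligible. It is severe in a chaotic cavity, where some modes are transmitted very weakly.

Noise has been studied in related iterations for learning control [7] and beam alignment [8], and averaging the iterates is a classical remedy [9]. The closest result that we know is Ref. [10], which combines acceleration, regularization and averaging to obtain optimal rates, up to constant factors, in least squares regression. The gradient noise there is prescribed. In a TR mirror both passes through the medium are noisy, and the effective noise level depends on how the algorithm spends its energy, including the energy wasted on rebroadcasting earlier noise.

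In this paper, we solve the energy-limited problem with the sharp leading constant. We give an iteration with an explicit error bound (Eq. 5), and prove matching lower bounds for all linear TR protocols (Eq. 12) and, in a random matrix model, for all adaptive methods (Eq. 14). In chaotic cavities the iteration also has the best possible order of convergence among linear TR protocols.

*The Iterative Time Reversal Algorithm with Memory and Averaging:* Signals are vectors of D complex amplitudes, one for each frequency and antenna. The medium is a fixed D×D matrix H, which is diagonal for one pair of antennas. A *forward* broadcast of u records Hu plus noise. In a *backward* broadcast, u is time reversed and sent from the receiving end, and the recording is time reversed again. By reciprocity this gives $H^\dagger u$ plus noise. Each recording has independent additive white Gaussian noise of variance σ² per component.

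Let O be the desired pulse, with ‖O‖ = 1, and let S be the waveform finally chosen for transmission (Ref. [3] writes these as O\* and S\*). Let E bound the mean total energy of the broadcasts used to find S. The focusing error and the noise-to-energy ratio are

$$\varepsilon=\mathbb E\|HS-O\|^2,\qquad \eta=D\sigma^2/E. \tag{1}$$

Let $h_i$ be the singular values of H, let $x_i=h_i^2$, and let $O_i$ be the components of O along the left singular vectors. We scale the recordings, with their noise, so that $x_i\le 1/2$. This scaling takes the place of the gain k.

We assume that the pulse is spread evenly over the modes: for every function g, the averages $\sum_i|O_i|^2g(x_i)$ and $D^{-1}\sum_i g(x_i)$ have a common value ⟨g⟩. This holds for one pair of antennas and a pulse with a flat spectrum. It holds for any pulse after an ensemble average if the modes are statistically equivalent, and in that case ε and E include the ensemble average. Limits η → 0 are taken with the distribution of x fixed. The noise limit will turn out to be the Wiener error

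$$W(\eta)=\Big\langle \min_{F\in\mathbb C}\big(|1-hF|^2+\eta|F|^2\big)\Big\rangle=\Big\langle\frac{\eta}{x+\eta}\Big\rangle . \tag{2}$$

The algorithm has two integer parameters, a memory length m ≥ 2 and an averaging factor K ≥ 1. Set β = 1 − 1/m, ℓ = Km, $\delta=K^{-1/2}$ and T = ℓ + m − 2. Starting from $S_0=P_0=0$, carry out for n = 0, …, T − 1 the steps

$$\begin{aligned}
R_n&=HS_n+a_n, & Q_n&=P_n+2(O-R_n),\qquad C_n=H^\dagger Q_n+b_n,\\
S_{n+1}&=\beta(S_n+C_n), & P_{n+1}&=\beta(P_n+O-R_n).
\end{aligned}\tag{3}$$

Here $R_n$ is the reconstructed pulse, $P_n$ is a fading memory of its sidelobes, and $C_n$ is the correction signal. The signal $S_n$ is broadcast with amplitude gain A, and $Q_n$ with gain $A\sqrt\delta$. Each recording is divided by the corresponding gain, so the noises $a_n$ and $b_n$ have variances σ²/A² and σ²/(δA²). The final waveform is the trapezoidal average

$$S=\frac1{\ell m}\sum_{i=0}^{\ell-1}\sum_{j=0}^{m-1}S_{i+j}\equiv\sum_n\phi_nS_n . \tag{4}$$

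As in Ref. [3], an iteration takes two broadcasts and uses only time reversal, scalar gains and addition. Eq. 3 is a damped primal-dual iteration of the type studied in Ref. [11].

To state the error bound, put λ = 1/(m² − 1) and

$$B=\Big\langle\frac{\lambda^2}{(x+\lambda)^2}\Big\rangle,\quad V=\Big\langle\frac{x}{(x+\lambda)^2}\Big\rangle,\quad Z=\Big\langle\frac1{x+\lambda}\Big\rangle,\quad \xi=24K^{3/2}m^2\eta\,W(1/m).$$

Note that V ≤ Z and B + λV = λZ = W(λ). Whenever ξ < 1, the gain A can be set so that the mean energy is at most E and

$$\varepsilon\le\Big(1+\frac6K\Big)^2B+\frac{\eta}{1-\xi}\Big(V+\frac{23Z}{\sqrt K}\Big)\Big(1+\frac{16}{\sqrt K}+2\sqrt K\,W(\lambda)\Big). \tag{5}$$

Suppose that x = 0 has zero probability, so that W(η) → 0 as η → 0. Choose $m=\lceil\eta^{-1/2}\rceil$, and let K → ∞ slowly enough that $K^{3/2}W(\sqrt\eta)\to0$. Then ξ → 0, $\sqrt K\,W(\lambda)\to0$ and λ/η → 1. Since W(λ)/W(η) lies between 1 and λ/η, Eq. 5 gives

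$$\varepsilon\le(1+o(1))\,W(\eta). \tag{6}$$

*The Derivation of the Error Bound:* Eq. 3 separates into modes, and we drop the mode index. Write h = sin θ, so that $\cos\theta\ge1/\sqrt2$, and define the two-component state $X_n=(S_n\cos\theta,\;P_n-hS_n)$. Substitution gives

$$X_{n+1}=LX_n+u_a(O-a_n)+u_bb_n,\qquad L=\beta\cos\theta\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}, \tag{7}$$

where $u_a=\beta(\sin2\theta,\cos2\theta)$ and $u_b=\beta(\cos\theta,-\sin\theta)$. The broadcast signals are

$$S_n=X_{n,1}/\cos\theta,\qquad Q_n=X_{n,2}-X_{n,1}\tan\theta+2(O-a_n),$$

and each depends on $X_n$ through a linear form of norm at most √2. The matrix I − L is a rotation multiplied by a number ρ > 0, and

$$\rho^2=(1-m^{-2})(x+\lambda)=\frac{x+\lambda}{m^2\lambda},\qquad |(I-L)^{-1}u_{a,b}|=\frac\beta\rho\le\frac1{\sqrt{x+\lambda}} . \tag{8}$$

For constant inputs $O-a_n=e$ and $b_n=b$, the fixed point of Eq. 3 is

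$$S_\infty=\frac{he+b/(m+1)}{x+\lambda},\qquad Q_\infty=(m+1)(e-hS_\infty). \tag{9}$$

Every signal is a noiseless part plus noise of zero mean. The error and the energy therefore each split into two terms, and we bound the four terms in turn.

i) *Noiseless error.* With e = O and b = 0 we have $X_n=X_\infty-L^nX_\infty$, where $|X_\infty|\le|O|/\sqrt{x+\lambda}$. The fixed point leaves the residual λO/(x + λ). The averaged transient is governed by

$$\sum_n\phi_nL^n=\frac{(I-L^\ell)(I-L^m)(I-L)^{-2}}{\ell m},$$

whose norm is at most 4/(ℓmρ²) = 4λ/[K(x + λ)]. The transient thus changes hS by at most $4\sqrt2\,\lambda|O|/[K(x+\lambda)]$. This gives the first term of Eq. 5.

ii) *Noiseless energy.* This is A²J, where $J=\sum_{n<T}(\|S_n\|^2+\delta\|Q_n\|^2)$ is evaluated without noise. By Eq. 9, $\|S_\infty\|^2=V$ and $\|Q_\infty\|^2\le Z(m+1)/(m-1)\le3Z$. The same sum for the transients alone is at most $2(1+\delta)Z\sum_n\beta^{2n}\le4mZ$. Using the triangle inequality, T ≤ ℓ(1 + δ²) and m = ℓδ², we obtain

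$$J\le\ell\Big[\sqrt{(1+\delta^2)(V+3\delta Z)}+2\delta\sqrt Z\Big]^2\le\ell\,(V+23\delta Z). \tag{10}$$

The last step uses (1 + δ²)(V + 3δZ) ≤ V + 7δZ ≤ 8Z.

iii) *Energy of the rebroadcast noise.* In units of σ²/A², the variance of $X_n$ is at most

$$\frac{(1+1/\delta)\beta^2}{1-\beta^2(1-x)}\le\frac{2}{\delta(x+1/m)} .$$

The noise $a_n$ is independent of $X_n$, and x + 1/m ≤ 1. In the same units, noise therefore adds at most

$$\frac{8}{\delta(x+1/m)}+4\delta\le\frac{12}{\delta(x+1/m)}$$

to the mean of $|S_n|^2+\delta|Q_n|^2$. Multiplying by A² and summing over the D modes and the T ≤ 2Km iterations gives an energy of at most $24D\sigma^2K^{3/2}m^2W(1/m)=\xi E$. The choice A² = (1 − ξ)E/J thus respects the budget, and it gives Dσ²/A² = ηJ/(1 − ξ).

iv) *Noise in the final pulse.* Noise entering at iteration j reaches the averaged state through the matrix $\Phi_j=\sum_{n>j}\phi_nL^{n-j-1}$. Summation by parts gives

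$$\Phi_j=(I-L)^{-1}\Big[\phi_{j+1}I+\sum_{i\ge1}(\phi_{j+i+1}-\phi_{j+i})L^i\Big]. \tag{11}$$

The weights satisfy $\sum\phi_n^2\le1/\ell$ and $\sum(\phi_{n+1}-\phi_n)^2\le2/(\ell^2m)$.

The first term of Eq. 11 is $\phi_{j+1}$ times the static response. By Eq. 9, the static gain into hS has magnitude at most 1 for $a_j$ and at most $\sqrt{\lambda/(x+\lambda)}$ for $b_j$. For the second term we use Eq. 8, the triangle inequality, and $\sum_{i\ge1}\|L^i\|\le m$. The root sum of squares over j of its gain into hS is then at most $\sqrt2\,m\sqrt{2/(\ell^2m)}=2\delta/\sqrt\ell$. The total noise in HS is consequently at most

$$\frac{D\sigma^2}{A^2\ell}\Big[(1+2\delta)^2+\frac{2W(\lambda)+8\delta^2}{\delta}\Big]\le\frac{\eta J}{(1-\xi)\ell}\Big[1+16\delta+\frac{2W(\lambda)}\delta\Big].$$

Inserting Eq. 10 completes the proof of Eq. 5.

*The Limit for Linear Time Reversal Protocols:* A *linear TR protocol* is any finite sequence of broadcasts of the following kind. Each backward broadcast is a linear combination of O and earlier forward recordings. Each forward broadcast, and the final waveform, is a linear combination of earlier backward recordings. The coefficients are arbitrary complex scalars, which may be tuned to the distribution of x. This class contains the iterations of Refs. [2, 3], Chebyshev and momentum methods, and Eq. 3, with any restarts, averaging and distribution of energy over the broadcasts.

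For d > 0, let $q(d)=\sup_{h'}\Pr(|h-h'|<d)$. Every linear TR protocol, however many broadcasts it uses, obeys

$$\varepsilon\ge\frac{1-q(d)}{(1+2\sqrt\eta/d)^2}\;W(\eta). \tag{12}$$

If x has a continuous distribution, the choice $d=\eta^{1/4}$ gives ε ≥ (1 − o(1))W(η). Hence Eq. 6 cannot be improved.

The proof adapts the hybrid argument of quantum query complexity [12]. In a mode with singular value h, let $U_j(h)O$ and F(h)O be the noiseless parts of the j-th broadcast and of the final waveform. Let $G_j(h)$ be the gain from the noise in the j-th recording to the final waveform, and put p(h) = 1 − hF(h). Then $\varepsilon=\varepsilon_0+\varepsilon_1$, with

$$\varepsilon_0=\langle|p|^2\rangle,\qquad\varepsilon_1=D\sigma^2\Big\langle h^2\sum_j|G_j|^2\Big\rangle,\qquad E\ge\Big\langle\sum_j|U_j|^2\Big\rangle .$$

By induction on j, a noiseless run with singular value h′ has the same recordings as a run with singular value h in which the j-th noise equals $(h'-h)U_j(h')O$. Therefore $F(h')-F(h)=(h'-h)\sum_jG_j(h)U_j(h')$. Multiplying by h/(h′ − h) and rearranging gives

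$$F(h')=\frac{p(h)-p(h')}{h'-h}-h\sum_jG_j(h)U_j(h'). \tag{13}$$

Draw h and h′ independently, multiply Eq. 13 by the indicator of |h − h′| ≥ d, and take the root mean square. With $\tau=2\sqrt\eta/d$, the triangle and Cauchy–Schwarz inequalities yield

$$\sqrt{(1-q)\,\eta\,\langle|F|^2\rangle}\le\tau\sqrt{\varepsilon_0}+\sqrt{\varepsilon_1}.$$

Eq. 2 gives $W(\eta)\le\varepsilon_0+\eta\langle|F|^2\rangle$. Hence $(1-q)W(\eta)\le\varepsilon_0+(\tau\sqrt{\varepsilon_0}+\sqrt{\varepsilon_1})^2\le(1+\tau)^2\varepsilon$, which is Eq. 12.

When there are many modes, the bound also covers methods such as CG, whose coefficients depend on the recordings. Fix the number of broadcasts and Dσ², and let D → ∞ with both empirical mode averages converging to the same continuous distribution. Every signal is a combination of finitely many vectors with components $h_i^rO_i$ or $h_i^rw_{j,i}$, where $w_j$ is the j-th noise. By the law of large numbers, their Gram matrix converges in probability to a block diagonal matrix of moments, which is positive definite. The realized error and energy thus equal their fixed-coefficient means within a factor 1 + o(1), simultaneously for all coefficients. In this limit Eq. 12 holds even for coefficients chosen with hindsight.

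*The Random Matrix Model:* We now allow arbitrary processing. Consider two arrays of N antennas and M independent frequencies, so that D = MN. The matrix H consists of M diagonal blocks of size N×N, with independent circular complex Gaussian entries of variance α/N. This is the usual Rayleigh model of a lossy chaotic enclosure. Each broadcast, and the final waveform, may be any function of the earlier recordings. We require only that the total energy sent at each frequency never exceed E/M. For M = 1 this is simply the energy budget.

For every N and η, and for any number of broadcasts, every such method obeys

$$\varepsilon\ge W(\eta). \tag{14}$$

To prove this, condition on all the recordings. Each broadcast $u_j$ is a function of earlier recordings, so the likelihood of H has the same form as for broadcasts fixed in advance. The posterior distribution is therefore Gaussian. Within one block, the quadratic part of its negative logarithm is

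$$\frac N\alpha\|H\|_F^2+\frac1{\sigma^2}\sum_{\rm forward}\|Hu_j\|^2+\frac1{\sigma^2}\sum_{\rm backward}\|H^\dagger u_j\|^2\le\Big(\frac N\alpha+\frac E{M\sigma^2}\Big)\|H\|_F^2=\frac N{\eta'}\|H\|_F^2,$$

where $\|\cdot\|_F$ is the Frobenius norm and 1/η′ = 1/α + 1/η. The posterior covariance is thus at least η′/N times the identity, whatever was recorded.

We may therefore write $H=H_1+H_2$, where the blocks of $H_2$ have independent Gaussian entries of variance η′/N, and $H_2$ is independent of the pair formed by $H_1$ and the recordings. Averaging over $H_2$, and then minimizing over S, gives

$$\varepsilon=\mathbb E\big[\|H_1S-O\|^2+\eta'\|S\|^2\big]\ge\mathbb E\big[\eta'\,O^\dagger(H_1H_1^\dagger+\eta')^{-1}O\big].$$

Now remove the conditioning. Both H and $H_2$ are Gaussian, and $H_1$ is independent of $H_2$. Dividing characteristic functions shows that $H_1$ has the distribution of $\sqrt{1-\eta'/\alpha}\,H$. Since η′/(1 − η′/α) = η, the right side equals W(η), which proves Eq. 14.

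The same calculation evaluates the conventional inverse filter, using the split into channel estimate and estimation error that is familiar from pilot training [13]. Suppose that H is measured by sending a flat probe of energy E/N from each antenna in turn. The quadratic form above then equals $N[1/\alpha+1/(N\eta)]\|H\|_F^2$. Now $H_1$ is the known posterior mean, so the minimum over S can be attained. The best possible processing of these measurements therefore has exactly the error

$$\varepsilon_{\rm inverse}=W(N\eta). \tag{15}$$

*Results:* Consider first one pair of antennas, as in Ref. [3]. The transfer function of a chaotic cavity fluctuates through the neighborhood of zero in the complex plane. We accordingly assume that x has a bounded density f that is continuous and positive at x = 0. Then W(η) = (1 + o(1))f(0)η ln(1/η), and B = O(λ). For small η and all T ≥ 2, the smallest error of a linear TR protocol with at most 2T broadcasts satisfies

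$$\varepsilon_{\min}\asymp\frac1{T^2}+\eta\ln\frac1\eta,\qquad\text{and}\qquad\varepsilon_{\min}=(1+o(1))\,f(0)\,\eta\ln\frac1\eta\quad\text{if }\;T^2\eta\ln\frac1\eta\to\infty . \tag{16}$$

Here ≍ means equality up to constant factors that depend only on f. The algorithm of Eqs. 3 and 4 attains both statements.

For the lower bounds, Eq. 12 supplies the noise term. In addition, p is a polynomial in x of degree at most T with p(0) = 1. Expanding it in Legendre polynomials on an interval [0, a] where f is bounded below gives $\int_0^a|p|^2dx\ge a/(T+1)^2$, which supplies the other term.

For the first upper bound, use Eq. 5 with K = 1 and $m=\min(\lfloor T/2\rfloor+1,\lceil\eta^{-1/2}\rceil)$. Then ξ = O(ηm ln m) is small and $\varepsilon=O(m^{-2}+\eta\ln m)$. For the second, take $m=\min(\lfloor T/(K+1)\rfloor,\lceil\eta^{-1/2}\rceil)$ and let K → ∞ sufficiently slowly. Then B = o(η ln(1/η)), V ≤ Z ≤ (1 + o(1))f(0) ln(1/η), and the correction terms in Eq. 5 are of lower order.

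The fixed-gain iteration is far from this limit. In our notation it is $S_{n+1}=S_n+kH^\dagger(O-R_n)+b_n$, with a constant broadcast gain A and with k in the convergent range $0<k\le2/x_{\max}$. It starts from an ordinary TR waveform $k_0H^\dagger O$ with $0\le k_0\le1/x_{\max}$, so its noiseless residual is $(1-k_0x)(1-kx)^n$. Let c denote positive constants that depend only on f.

The modes with $x\le\min(1/(4kT),x_{\max}/2)$ contribute at least c/(1 + kT) to the error. If kT ≥ 1, fix a closed interval of positive probability inside $(0,x_{\max}/2)$. On it the noiseless signal obeys $|S_n|\ge c|O|$ for n ≥ T/2, so the budget forces Dσ²/A² ≥ cηT. On the same interval, the noises $a_n$ reach the final pulse with total power gain $\sum_{j<T}k^2x^2(1-kx)^{2j}\ge ck$. Hence ε ≥ c/(kT) + cηkT when kT ≥ 1, and ε ≥ c otherwise. For every k and T, therefore,

$$\varepsilon_{\text{fixed gain}}\ge c\sqrt\eta . \tag{17}$$

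To reach an error ε, the tuned iteration of Ref. [3] thus needs at least of order 1/ε iterations and an energy of order Dσ²/ε². The new iteration needs of order $1/\sqrt\varepsilon$ iterations and an energy of order Dσ² ln(1/ε)/ε.

Consider next large arrays in the random matrix model, with a pulse that has equal energy at each frequency. Scale the recordings so that α = 1/9, and let N → ∞ at fixed M, η, m and K. The distribution of x and all its moments converge to those of the Marchenko–Pastur law on [0, 4α] [14], for which

$$W(\eta)=\frac{\sqrt{\eta^2+4\alpha\eta}-\eta}{2\alpha}.$$

The mean error and energy of the algorithm are averages of fixed polynomials in x, and 4α < 1/2, so Eq. 5 applies to their limits. The energy sent at each frequency converges in probability to its mean, by unitary invariance and the law of large numbers. We can therefore meet the strict budget of Eq. 14 by leaving a vanishing margin, and returning S = 0 in the event, of vanishing probability, that the budget would be exceeded.

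Eqs. 6 and 14 now match. Taking N → ∞ and then η → 0, the smallest error of any adaptive method is

$$\varepsilon_{\min}=(1+o(1))\sqrt{\eta/\alpha}, \tag{18}$$

and the algorithm attains it whenever the allowed number of iterations satisfies $T\sqrt\eta\to\infty$. This number does not grow with N. By Eq. 15, any solver applied to the conventionally measured matrix, including CG, needs at least (1 − o(1))N times as much probing energy to reach the same error.

These results have three restrictions. They assume a static linear medium with additive receiver noise, and they have not been tested experimentally. The leading constants are sharp, but we have not optimized the correction terms in Eq. 5. Finally, for N = 1, Eq. 15 shows no energy advantage over the best inverse filter, and digital methods that adaptively move probing energy between frequencies lie outside both lower bounds.

*Conclusion:* To leading order, the focusing error of an iterative TR mirror is limited by the Wiener error W(η), where η is the noise energy of one recording divided by the total broadcast energy. A fading memory of the sidelobes and an average over the iterates are enough to reach this limit. With one pair of antennas in a chaotic cavity, this squares the best error of the fixed-gain iteration, up to a logarithm. With large arrays in a Gaussian random medium, it is asymptotically optimal among all adaptive methods.

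**References**

[1] M. Fink, "Time reversal of ultrasonic fields. I. Basic principles," IEEE Trans. Ultrason. Ferroelectr. Freq. Control 39, 555 (1992).

[2] G. Montaldo, M. Tanter and M. Fink, "Real time inverse filter focusing through iterative time reversal," J. Acoust. Soc. Am. 115, 768 (2004).

[3] B. T. Taddese, T. M. Antonsen, E. Ott and S. M. Anlage, "Iterative time reversal with tunable convergence," arXiv:1107.1425 (2011).

[4] M. Tanter, J.-L. Thomas and M. Fink, "Time reversal and the inverse filter," J. Acoust. Soc. Am. 108, 223 (2000).

[5] F. J. N. Jorgensen et al., "Optimization of active reconfigurable surfaces for spatiotemporal MU-MIMO wave routing in disordered media: application to the cocktail-party problem," arXiv:2610.14328 (2026).

[6] M. Dereziński, E. N. Epperly and R. A. Meyer, "The matrix-vector complexity of Ax = b," arXiv:2602.04842 (2026); O. Shamir, "A simple complexity lower bound for solving Ax = b," arXiv:2609.10874 (2026).

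[7] M. Butcher, A. Karimi and R. Longchamp, "A statistical analysis of certain iterative learning control algorithms," Int. J. Control 81, 156 (2008).

[8] D. Ogbe, D. J. Love and V. Raghavan, "Noisy beam alignment techniques for reciprocal MIMO channels," arXiv:1609.03601 (2016).

[9] B. T. Polyak and A. B. Juditsky, "Acceleration of stochastic approximation by averaging," SIAM J. Control Optim. 30, 838 (1992).

[10] A. Dieuleveut, N. Flammarion and F. Bach, "Harder, better, faster, stronger convergence rates for least-squares regression," arXiv:1602.05419 (2016).

[11] A. Chambolle and T. Pock, "A first-order primal-dual algorithm for convex problems with applications to imaging," J. Math. Imaging Vis. 40, 120 (2011).

[12] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, "Strengths and weaknesses of quantum computing," SIAM J. Comput. 26, 1510 (1997). For queries charged by their squared norm, see A. Belovs and D. Yolcu, "One-way ticket to Las Vegas and the quantum adversary," arXiv:2301.02003 (2023).

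[13] B. Hassibi and B. M. Hochwald, "How much training is needed in multiple-antenna wireless links?," IEEE Trans. Inf. Theory 49, 951 (2003).

[14] V. A. Marchenko and L. A. Pastur, "Distribution of eigenvalues for some sets of random matrices," Math. USSR-Sb. 1, 457 (1967).
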